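\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,hyperref}
\usepackage[title]{appendix}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Linear-time mixing and the critical ellipticity ratio for random walks on the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study random walks on the $n$-dimensional hypercube whose conductances vary deterministically in time and stay in $[1,\Lambda]$. We prove that such a walk can reach equilibrium in $O(n)$ steps if and only if $\Lambda>2$, in both continuous and discrete time. For $\Lambda>2$ the convergence holds in the uniform distance and from every starting point, although a positive fraction of the coordinates is never flipped. For $\Lambda\le2$, mixing in relative entropy takes order $n\log n$ steps, and constant conductances are asymptotically optimal. For $\Lambda>2$ we also construct time-independent conductances for which the walk from a prescribed vertex mixes in $O(n\log\log n)$ steps.
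\end{abstract}

\section{Introduction}

The lazy random walk on the $n$-dimensional hypercube mixes in order $n\log n$ steps; see Diaconis, Graham and Morrison \cite{dgm} for the precise behaviour. The logarithm is usually explained by coupon collecting: after $O(n)$ steps, a positive fraction of the coordinates has not been touched. It is natural to ask whether this order survives when the conductances are changed by bounded factors.

For the upper bound it does. That bound follows from the logarithmic Sobolev inequality \cite{ds}, which is stable under comparison of Dirichlet forms and also applies to time-inhomogeneous chains with a common invariant measure \cite{sz}.

Lower bounds are more delicate, because the flipped coordinates may compensate for the untouched ones. Hayes and Sinclair \cite{hs} proved an $\Omega(n\log n)$ bound for time-homogeneous reversible single-site dynamics with interactions of bounded degree, and gave a spin system of unbounded degree that mixes in $O(n)$ steps. Ding and Peres \cite{dp1} proved the bound for the ferromagnetic Ising model on every graph. In \cite{dp2} they showed that mixing times can be sensitive to bounded changes of conductances (see \cite{hk} for Cayley graphs), but listed the hypercube among the robust examples, on the basis of a coupon collecting argument.

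The same question can be read as an optimization problem, in the spirit of the fastest mixing Markov chain \cite{bdx}. If the rates may depend on time and may vanish, very fast mixing is possible \cite{oz}: on the hypercube one simply resamples the coordinates one after another. We consider the uniformly elliptic problem. Can a walk whose rates are symmetric and lie in $[1,\Lambda]$ at all times break the $n\log n$ barrier, and if so, for which $\Lambda$? We know of no earlier answer for any $\Lambda>1$.

Theorems \ref{M1} and \ref{M2} answer this question in continuous and discrete time: the critical ratio is $\Lambda=2$, and above it a linear number of steps suffices. They are proved in Sections \ref{PM1} and \ref{PM2}. In Section \ref{clock} we turn to time-independent conductances and prove Theorem \ref{M3}, which shows that the coupon collecting argument of \cite{dp2} fails for every $\Lambda>2$.

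Three ideas come from other fields. The lower bound is a cone condition of the kind used for inertial manifolds \cite{ze}. Exact transfers between Fourier modes, performed faster and faster, go back to counterexamples to backward uniqueness such as Miller's \cite{mi}; see also \cite{ekz}. To move all the modes at once we use a cascade of shrinking expander graphs, as in Spielman's linear-time codes \cite{sp}. The proofs below are self-contained.

\section{Notation and main results}

Let $Q_n=\{-1,1\}^n$, let $\pi$ be the uniform probability on $Q_n$, and write $[n]=\{1,\dots,n\}$. The vertex obtained from $x$ by flipping coordinate $i$ is $x^i$. The characters $\chi_R(x)=\prod_{i\in R}x_i$, $R\subset[n]$, form an orthonormal basis of $L^2(\pi)$, and we write $f=\sum_R\hat f(R)\chi_R$.

Fix $\Lambda\ge1$. A family of \emph{$\Lambda$-conductances} consists of functions $c_i:Q_n\to[1,\Lambda]$, $i\in[n]$, with $c_i(x)=c_i(x^i)$. Its generator is
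$$Lf(x)=\frac12\sum_{i=1}^nc_i(x)\big(f(x^i)-f(x)\big).$$
This operator is symmetric in $L^2(\pi)$, and $\mathcal E(f):=-\langle f,Lf\rangle$ satisfies
\begin{equation}\label{form}
\sum_R|R|\hat f(R)^2\le\mathcal E(f)\le\Lambda\sum_R|R|\hat f(R)^2.
\end{equation}

A \emph{$\Lambda$-schedule} is a deterministic measurable family of $\Lambda$-conductances $c_i(t,\cdot)$, with generators $L_t$. It defines a Markov process $X_t$ that preserves $\pi$. The total jump rate lies in $[n/2,\Lambda n/2]$, so time $t$ corresponds to order $nt$ steps. Set $p_t(x,y)=2^n\,\mathbb P_x(X_t=y)$ and
\begin{gather*}
d_{\rm TV}(t)=\max_x\frac12\int|p_t(x,\cdot)-1|\,d\pi,\qquad
d_{\rm ent}(t)=\max_x\int p_t(x,\cdot)\log p_t(x,\cdot)\,d\pi,\\
d_\infty(t)=\max_{x,y}|p_t(x,y)-1|.
\end{gather*}

We consider the following conditions on $\Lambda$. Each asks for a sequence of $\Lambda$-schedules, one on $Q_n$ for every large $n$. The constants $T$ and $C$ do not depend on $n$.

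\begin{itemize}
\item $(\mathrm{UM})$, uniform mixing in bounded time: $d_\infty(T)\le e^{-\sqrt n}$.
\item $(\mathrm{TV})$, total variation mixing in bounded time: $d_{\rm TV}(T)\to0$ as $n\to\infty$.
\item $(\mathrm{PHI})$, the dimension-free parabolic Harnack inequality: every non-negative solution of $\partial_tu=L_tu$ on $[0,T]\times Q_n$ satisfies $\max u(T,\cdot)\le C\min u(T,\cdot)$.
\item $(\mathrm{EM})$, entropy mixing in sublogarithmic time: $d_{\rm ent}(t_n)\le C$ for some $t_n=o(\log n)$.
\end{itemize}

\begin{theorem}\label{M1}
The following are equivalent:
$$\mathrm{(i)}\ \Lambda>2\qquad\mathrm{(ii)}\ (\mathrm{UM})\qquad\mathrm{(iii)}\ (\mathrm{TV})\qquad\mathrm{(iv)}\ (\mathrm{PHI})\qquad\mathrm{(v)}\ (\mathrm{EM}).$$
Moreover, if $\Lambda\le2$, then every $\Lambda$-schedule satisfies, for all $t\ge0$,
\begin{equation}\label{low}
d_{\rm ent}(t)\ge\frac n2e^{-2\Lambda t}\qquad\text{and}\qquad d_{\rm TV}(t)\ge\frac12e^{-\Lambda t}.
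\end{equation}
\end{theorem}

\begin{proof}
Proposition \ref{upper} gives (i)$\Rightarrow$(ii). Clearly (ii)$\Rightarrow$(iii), and (ii)$\Rightarrow$(iv) because $u(T,y)=\int p_T(x,y)u(0,x)\,d\pi(x)$. Applying (iv) to $u=p_t(x,\cdot)$ gives $p_T\le C$, hence (v). Finally, Proposition \ref{lower} proves \eqref{low}, so each of (iii) and (v) implies (i).
\end{proof}

The constant conductances $c_i\equiv\Lambda$ satisfy $d_{\rm ent}(t)\le ne^{-2\Lambda t}$. Also, no walk can mix before it has made order $n$ jumps. Thus the least time in which a $\Lambda$-schedule can achieve $d_{\rm ent}\le1$ is
$$\frac{\log n}{2\Lambda}+O(1)\quad\text{if }\Lambda\le2,\qquad\qquad\Theta(1)\quad\text{if }\Lambda>2.$$

In discrete time, set $N=2\Lambda n$. Given generators $L_1,L_2,\dots$ of $\Lambda$-conductances, the $r$-th step of the walk uses the symmetric lazy kernel $K_r=I+L_r/N$. The three distances after $r$ steps are defined as above.

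\begin{theorem}\label{M2}
If $\Lambda>2$, there is $C=C(\Lambda)$ such that for every $n\ge100$ some sequence of $r\le Cn$ such kernels satisfies $d_\infty(r)\le1/n$. If $\Lambda\le2$, then every sequence satisfies, for all $r$,
$$d_{\rm ent}(r)\ge\frac n2\Big(1-\frac1{2n}\Big)^{2r}\qquad\text{and}\qquad d_{\rm TV}(r)\ge\frac12\Big(1-\frac1{2n}\Big)^{r}.$$
\end{theorem}

\begin{proof}
Combine Propositions \ref{dlower} and \ref{dupper}.
\end{proof}

Time dependence is necessary in these theorems. For a fixed generator, Jensen's inequality gives $\|e^{tL}\chi_{\{i\}}\|_2^2\ge e^{-2\Lambda t}$, and then \eqref{low} holds for every $\Lambda$ by the proof of Proposition \ref{lower}. From a prescribed starting point, however, the barrier can be broken without time dependence.

\begin{theorem}\label{M3}
Let $\Lambda>2$ and $o=(1,\dots,1)$. There are $C=C(\Lambda)$ and time-independent $\Lambda$-conductances on $Q_n$ such that
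$$\big\|\mathbb P_o(X_{C\log\log n}\in\cdot)-\pi\big\|_{\rm TV}\to0\qquad\text{as }n\to\infty.$$
\end{theorem}

Let us compare this with the hypercube example in \cite{dp2}. It is stated there that, after a bounded change of conductances, the walk still agrees with its starting point in at least $n/2+n^{2/3}$ coordinates after $cn\log n$ steps, with high probability, for some $c>0$. This is not true in general.

\begin{corollary}\label{M4}
For the conductances of Theorem \ref{M3}, consider the discrete-time walk from $o$ that moves from $x$ to $x^i$ with probability proportional to $c_i(x)$, or its lazy version. For every $c>0$, the probability that it agrees with $o$ in at least $n/2+n^{2/3}$ coordinates after $\lfloor cn\log n\rfloor$ steps tends to $0$.
\end{corollary}

Two questions remain open. We do not know whether $d_{\rm TV}(t)\le1/4$ forces $t\ge c\log n$ for time-independent conductances, which is the conclusion drawn in \cite{dp2}. Nor do we know this for schedules with $\Lambda\le2$, where \eqref{low} gives it only for polynomially small errors.

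From now on, $C$ denotes a positive constant that depends only on $\Lambda$ and may change between occurrences.

\section{Proof of Theorem \ref{M1}}\label{PM1}

The \emph{propagator} of a schedule on $[0,T]$ is the operator $U:u(0,\cdot)\mapsto u(T,\cdot)$, where $\partial_tu=L_tu$. Since the generators are symmetric, $Uf(y)=\int p_T(x,y)f(x)\,d\pi(x)$, and $U^*$ is the propagator of the time-reversed schedule. Propagators fix constants, preserve the mean and contract $L^\infty$.

\begin{proposition}\label{lower}
If $\Lambda\le2$, then \eqref{low} holds.
\end{proposition}

\begin{proof}
Write a function of mean zero as $f=f_1+f_2$, where $f_1$ contains the characters with $|R|=1$ and $f_2$ those with $|R|\ge2$. Set
$$\Phi(f)=\|f_1\|_2^2-\|f_2\|_2^2.$$
Along a solution of $\partial_tf=L_tf$, symmetry and \eqref{form} give, for almost every $t$,
$$\frac{d}{dt}\Phi(f)=2\langle L_t(f_1+f_2),f_1-f_2\rangle=2\mathcal E_t(f_2)-2\mathcal E_t(f_1)\ge4\|f_2\|_2^2-2\Lambda\|f_1\|_2^2\ge-2\Lambda\Phi(f).$$
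Let $m_i(x)$ be the mean of coordinate $i$ of $X_t$ under $\mathbb P_x$. Then $m_i=U^*\chi_{\{i\}}$, so
\begin{equation}\label{means}
\|m_i\|_2^2\ge\Phi(m_i)\ge e^{-2\Lambda t}.
\end{equation}
We have $d_{\rm TV}(t)\ge\frac12|m_i(x)|$ for every $x$. Relative entropy with respect to a product measure dominates the sum of the marginal relative entropies, so Pinsker's inequality gives $d_{\rm ent}(t)\ge\frac12\sum_im_i(x)^2$ for every $x$. Now \eqref{low} follows from \eqref{means}.
\end{proof}

In the rest of this section $\Lambda>2$. We call conductances \emph{elementary} if $c_i=\alpha_i+\beta_i\chi_{R_i}$, where $i\notin R_i$ and $1\le\alpha_i-|\beta_i|\le\alpha_i+|\beta_i|\le\Lambda$. In that case
\begin{equation}\label{act}
L\chi_R=-\sum_{i\in R}\big(\alpha_i\chi_R+\beta_i\chi_{R\triangle R_i}\big).
\end{equation}
A schedule is elementary if it consists of finitely many time intervals with constant elementary conductances. We use the norm $\|f\|_W=\sum_R|\hat f(R)|\ge\|f\|_\infty$ and the associated operator norm, which is multiplicative under tensor products.

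\begin{lemma}\label{wiener}
Let $L$ be an elementary generator on a cube of dimension at most $n$. For $t\ge0$ and $\xi\in\mathbb R$,
$$\|e^{tL}\|_W\le1,\qquad\|I+L/N\|_W\le1,\qquad\|\exp(te^{\mathrm i\xi}L)\|_W\le e^{t\Lambda n(1-\cos\xi)}.$$
\end{lemma}

\begin{proof}
Put $\alpha_R=\sum_{i\in R}\alpha_i\le\Lambda n$. By \eqref{act}, $\|(I+\zeta L)\chi_R\|_W\le|1-\zeta\alpha_R|+|\zeta|\alpha_R$. For $\zeta=1/N$ the right side is $1$. For $\zeta=se^{\mathrm i\xi}$ it is at most $1+s\Lambda n(1-\cos\xi)+O(s^2)$ as $s\downarrow0$. Euler's product formula gives the third bound, and $\xi=0$ gives the first.
\end{proof}

\begin{lemma}\label{two}
Let $\alpha>\beta$ and $\varepsilon>0$. Consider
$$w'=-\begin{pmatrix}\alpha&v(t)\\v(t)&\beta\end{pmatrix}w\qquad\text{in }\mathbb R^2.$$
For every initial vector, some piecewise constant $v(t)\in\{-\varepsilon,\varepsilon\}$ makes the first coordinate vanish at a finite time.
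\end{lemma}

\begin{proof}
For $v=-\varepsilon$ the lower eigenvalue $\lambda$ has a positive eigenvector $(\omega_1,\omega_2)$, and $(\omega_1/\omega_2)^2=(\beta-\lambda)/(\alpha-\lambda)<1$. For $v=\varepsilon$ the corresponding eigenvector is $(-\omega_1,\omega_2)$. These two vectors span $\mathbb R^2$ and have positive inner product.

We may assume $w(0)\ne0$. Changing the sign of $w$ if necessary, $w(0)$ has positive inner product with one of the two vectors. Use the corresponding $v$ until the direction of $w$ is very close to that vector, and then reverse the sign of $v$. The direction of $w$ now converges to the other vector, so the first coordinate changes sign.
\end{proof}

The next lemma is the only place where $\Lambda>2$ is used.

\begin{lemma}\label{gates}
\begin{itemize}
\item[$\mathrm{(i)}$] There is an elementary schedule on three bits $(x,y,z)$, with $c_z\equiv1$, whose propagator $G$ satisfies $Gx\in\mathbb R\,yz$ and $Gy\in\mathrm{span}\{y,xyz,xz\}$.
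\item[$\mathrm{(ii)}$] There is an elementary schedule on five bits $(x,y,z_1,z_2,z_3)$, with all $c_{z_l}\equiv1$, whose propagator $F$ has the following property: every character occurring in $Fx$, $Fy$ or $F(xy)$ contains at least one $z_l$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $\varepsilon=(\Lambda-2)/3$, $a=2+2\varepsilon$ and $b=1+\varepsilon$.

(i) Take $c_x=a+uy$, $c_y=b+vxz$ and $c_z=1$, with $|u|,|v|\le\varepsilon$. These rates lie in $[1,\Lambda]$. By \eqref{act}, $\mathrm{span}\{y,xyz,xz\}$ is invariant, which gives the claim about $Gy$. The span of $x,xy,yz$ is also invariant, and in this basis $-L$ is the matrix
$$\begin{pmatrix}a&u&0\\u&a+b&v\\0&v&b+1\end{pmatrix}.$$
We start from $(1,0,0)$ and proceed in three phases.

First take $u=v=-\varepsilon$. By the Perron--Frobenius theorem, the lowest eigenvalue $\lambda$ is simple and has a positive eigenvector $\omega=(\omega_1,\omega_2,\omega_3)$. We have $\lambda\le b+1=a-\varepsilon$ and $(a-\lambda)\omega_1=\varepsilon\omega_2$, so $\omega_1\le\omega_2$. Hence $\omega$ has positive inner product with $\omega'=(-\omega_1,\omega_2,\omega_3)$. The direction of the solution converges to $\omega$. Stop when its first coordinate and its inner product with $\omega'$ are both positive.

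Next take $u=\varepsilon$ and $v=-\varepsilon$. The lowest eigenvector is now $\omega'$, so the first coordinate eventually becomes negative. Stop when it is zero.

Finally take $u=0$, so that the first coordinate stays zero. Since $a+b>b+1$, Lemma \ref{two} lets us make the second coordinate vanish too.

(ii) On three bits take $c_x=b+vyz$, $c_y=2$ and $c_z=1$. The spaces $\mathrm{span}\{x,xyz\}$, $\mathbb Ry$ and $\mathrm{span}\{xy,xz\}$ are invariant. On the last one, $-L$ has diagonal entries $b+2$, $b+1$ and off-diagonal entry $v$. By Lemma \ref{two} there is a propagator $H$ of this form with $H(xy)\in\mathbb R\,xz$.

Let $G'$ be $G$ with $x$ and $y$ interchanged. Define $F$ by running $H$ with $z=z_1$, then $G$ with $z=z_2$, and then $G'$ with $z=z_3$. Let $E_l$ be the average over $z_l$. It commutes with the two parts that do not use $z_l$, so for a function $f$ of $(x,y)$,
$$E_1E_2E_3Ff=(E_3G')(E_2G)(E_1H)f.$$
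Here $E_1H$ maps $\mathrm{span}\{x,y,xy\}$ into $\mathrm{span}\{x,y\}$. Then $E_2G$ maps this into $\mathbb Ry$, and $E_3G'y=0$.
\end{proof}

We call $F$ and $G$ \emph{gates}, and denote their durations by $\tau_F$ and $\tau_G$. A gate can also be run on disjoint sets $Y\subset[n]$ of a common size $s$. Each bit is replaced by a parity $\chi_Y$, and all the coordinates in $Y$ receive the rate of that bit. These are again elementary conductances. On functions of the parities, the generator is $s$ times the original one. Thus the gate has the same effect on such functions when all its time intervals are shortened by the factor $s$.

We now describe the construction. Let $n\ge100$ and $d=1024$, and let $\delta\le1/24$ be as in Lemma \ref{exp}. Set
$$m_0=\lceil n/4\rceil,\qquad q_j=\lfloor m_j/24\rfloor,\qquad m_{j+1}=3q_j,$$
and let $J$ be the first index with $m_J<24$. Then
\begin{equation}\label{mj}
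16^{-j}m_0\le m_j\le8^{-j}m_0\quad(0\le j\le J),\qquad J\le\log n.
\end{equation}

A \emph{carrier} of level $j$ is a set of $2^j$ coordinates. A \emph{block} consists of two carriers, and a \emph{seed} consists of three. Given $A\subset[n]$ with $|A|=2m_0$, divide $A$ into $m_0$ blocks of level $0$. Outside $A$ choose, for each $j<J$, $q_j$ seeds of level $j$ and $m_{j+1}$ blocks of level $j+1$, all pairwise disjoint. There is room for them, since they use
$$\sum_{j<J}15\cdot2^jq_j\le\frac{15}{24}m_0\sum_{j\ge0}4^{-j}<m_0\le n-2m_0$$
coordinates. To each carrier $Y$ in a seed of level $j$ we attach its own block $B(Y)$ of level $j+1$. Lemma \ref{exp} assigns seeds $\Gamma_j(B,1),\dots,\Gamma_j(B,d)$ of level $j$ to every block $B$ of level $j<J$.

Put $\theta=22/\sqrt\delta$. The schedule has stages $j=0,\dots,J$. Stage $j$ consists of the following steps, in which all rates not mentioned equal $1$. Stage $J$ has step (a) only.
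\begin{itemize}
\item[(a)] Wait for time $\theta2^{-j}$.
\item[(b)] Perform rounds $l=1,\dots,d$. In round $l$, every block $B$ of level $j$ runs the gate $F$, with its two carriers as $x,y$ and the carriers of $\Gamma_j(B,l)$ as $z_1,z_2,z_3$.
\item[(c)] Every carrier $Y$ in a seed of level $j$ runs the gate $G$, with $Y$ as $x$ and the two halves of the first carrier of $B(Y)$ as $y,z$.
\end{itemize}
Several blocks may use the same seed in one round. This causes no conflict, because $F$ leaves the rates of the seed equal to $1$. The total duration is at most
$$T_0:=2(\theta+d\tau_F+\tau_G),$$
which does not depend on $n$. Let $U_A$ be the propagator.

Fix $S\subset[n]$ with $k:=|S|\ge1$ and $|S\cap A|\ge k/2$. We will show that $U_A\chi_S$ is very small. A set $R$ \emph{cuts} a block if it meets one of its two carriers in a non-empty proper subset. Let $h_j(R)$ be the number of blocks of level $j$ that $R$ meets. We call $R$ \emph{$j$-admissible} if
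\begin{itemize}
\item $R$ coincides with $S$ on the seeds of level at least $j$ and on the blocks of level greater than $j$;
\item $h_j(R)\ge16^jk/4$;
\item $R$ cuts at most $h_j(R)/4$ blocks of level $j$.
\end{itemize}
Blocks of level $0$ cannot be cut, so $S$ is $0$-admissible. A $j$-admissible set is \emph{heavy} if $h_j(R)>\delta m_j$, and \emph{light} otherwise. Every $J$-admissible set is heavy, since $\delta m_J<1$.

\begin{lemma}\label{heavy}
If $R$ is $j$-admissible and heavy, then step $\mathrm{(a)}$ of stage $j$ multiplies $\chi_R$ by a factor at most $e^{-4\sqrt{kn}}$.
\end{lemma}

\begin{proof}
Let $h=h_j(R)$. By \eqref{mj}, $h^2\ge(16^jk/4)(\delta16^{-j}n/4)$, so $h\ge\frac14\sqrt{\delta kn}$. If $R$ meets a block without cutting it, then it contains one of its carriers. Hence $|R|\ge\frac34\,2^jh$, and the factor is $\exp(-\theta2^{-j}|R|)\le e^{-4\sqrt{kn}}$.
\end{proof}

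Now let $R$ be $j$-admissible and light. Let $\mathcal B$ be the set of blocks of level $j$ that it meets, and put $h=|\mathcal B|\ge k/4$. We call a seed $Z$ of level $j$ \emph{good} if
\begin{itemize}
\item $Z=\Gamma_j(B,l)$ for exactly one pair $(B,l)\in\mathcal B\times[d]$, and $R$ does not cut this block $B$;
\item $S$ meets neither $Z$ nor the three blocks attached to its carriers.
\end{itemize}
By Lemma \ref{exp}, the number of good seeds is at least
\begin{equation}\label{good}
dh/2-dh/4-k\ge252h.
\end{equation}

Let $\mathcal R$ be the family of sets $R'$ that meet every block of $\mathcal B$ and for which $R'\triangle R$ is a union of carriers taken from $\mathcal B$ and from the seeds $\Gamma_j(\mathcal B\times[d])$. We record three facts.

\begin{itemize}
\item[(F1)] Every generator of step (b) preserves $\mathrm{span}\{\chi_{R'}:R'\in\mathcal R\}$. Indeed, a new set in \eqref{act} has the form $R'\triangle R_i$, where $i\in R'$ lies in some $B\in\mathcal B$ and $R_i$ is a union of carriers of $B$ and of its current seed. This set still contains $i$. On this span the rates of the blocks outside $\mathcal B$ play no role, and we may replace them by $1$.

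\item[(F2)] Let $Z=\Gamma_j(B,l)$ be good. After this replacement, no rate depends on $Z$ outside round $l$, so the other rounds do not change $R'\cap Z$. In round $l$, the rates in $B\cup Z$ depend only on the coordinates in $B\cup Z$, and no other rate depends on these coordinates. Thus the gate on $B\cup Z$ is a tensor factor of the propagator of that round. For every character present at the start of the round, its input is $x$, $y$ or $xy$.

\item[(F3)] Given $R'\in\mathcal R$, call a carrier $Y$ in a seed of level $j$ \emph{live} if $Y\subset R'$ and $S$ misses $Y\cup B(Y)$. There are at most $3dh$ live carriers, and every good seed met by $R'$ contains one. In step (c), the gate on each $Y\cup B(Y)$ is a tensor factor. Its input is $x$ when $Y$ is live.
\end{itemize}

Suppose that step (c) produces the character $\chi_{R''}$ from $\chi_{R'}$. We say that a live carrier $Y$ \emph{misfires} if $R''\cap(Y\cup B(Y))$ is not the first carrier of $B(Y)$. The next lemma allows some errors, which will be needed in Section \ref{PM2}.

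\begin{lemma}\label{count}
If $R'\in\mathcal R$ misses at most $48h$ good seeds and at most $48h$ live carriers misfire, then $R''$ is $(j+1)$-admissible.
\end{lemma}

\begin{proof}
Stage $j$ does not change the intersection with the seeds of level greater than $j$ or the blocks of level greater than $j+1$. By \eqref{good} and (F3), at least $252h-96h=156h$ blocks of level $j+1$ are met and not cut by $R''$. In particular $h_{j+1}(R'')\ge16h$.

If $S$ misses $Y\cup B(Y)$ and $Y$ is not live, then $R'$ misses $Y\cup B(Y)$, and so does $R''$. Hence $B(Y)$ can be cut only if $S$ meets $Y\cup B(Y)$ or $Y$ misfires. This gives at most $k+48h\le52h$ cut blocks, which is at most a third of the number of blocks that are met and not cut.
\end{proof}

\begin{proposition}\label{upper}
Let $\Lambda>2$ and $T=2T_0$. For every $n\ge100$ there is an elementary schedule with at most $C\log n$ time intervals such that $d_\infty(T)\le e^{-\sqrt n}$.
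\end{proposition}

\begin{proof}
(1) We claim that for every $j$-admissible $R$, the stages $j,\dots,J$ map $\chi_R$ to a function with $W$-norm at most $e^{-4\sqrt{kn}}$. We use downward induction on $j$. For heavy $R$, and in particular for $j=J$, the claim follows from Lemmas \ref{heavy} and \ref{wiener}.

Let $R$ be light. By (F2) and Lemma \ref{gates}(ii), every set $R'$ occurring after step (b) meets all the good seeds. By (F3) and Lemma \ref{gates}(i), no live carrier misfires. So by Lemma \ref{count}, stage $j$ maps $\chi_R$ to a linear combination of $(j+1)$-admissible characters. This combination has $W$-norm at most $1$, and the claim follows. In particular,
\begin{equation}\label{key}
\|U_A\chi_S\|_\infty\le e^{-4\sqrt{|S|n}}\qquad\text{whenever }|S\cap A|\ge|S|/2.
\end{equation}

(2) Choose sets $A,A'$ of size $2m_0$ with $A\cup A'=[n]$. Run the time reversal of the schedule for $A$, and then the schedule for $A'$. The propagator is $U_{A'}U_A^*$, and its kernel is
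\begin{equation}\label{kernel}
p(x,y)=1+\sum_{S\ne\emptyset}U_A\chi_S(x)\,U_{A'}\chi_S(y).
\end{equation}
In each term, one factor satisfies \eqref{key} and the other is at most $1$ in absolute value. Since $\binom nk\le(en/k)^k\le e^{2\sqrt{kn}}$,
$$|p(x,y)-1|\le\sum_{k=1}^ne^{-2\sqrt{kn}}\le ne^{-2\sqrt n}\le e^{-\sqrt n}.$$
Finally, extend the schedule to time $T$ with all rates equal to $1$. This does not increase $d_\infty$.
\end{proof}

\section{Proof of Theorem \ref{M2}}\label{PM2}

\begin{proposition}\label{dlower}
The lower bounds of Theorem \ref{M2} hold for $\Lambda\le2$.
\end{proposition}

\begin{proof}
Let $L^0$ be the generator with all rates equal to $1$, and put $\gamma=1-\Lambda/N=1-\frac1{2n}$. For $K=I+L/N$, \eqref{form} gives
$$0<I+\Lambda L^0/N\le K\le I+L^0/N,$$
and inversion reverses these operator inequalities. In the notation of Proposition \ref{lower}, since $1-2/N\le\gamma$, every $f$ of mean zero satisfies
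\begin{align*}
\langle Kf,f_1-f_2\rangle&=\langle Kf_1,f_1\rangle-\langle Kf_2,f_2\rangle\ge\gamma\,\Phi(f),\\
\langle K^{-1}f,f_1-f_2\rangle&=\langle K^{-1}f_1,f_1\rangle-\langle K^{-1}f_2,f_2\rangle\le\gamma^{-1}\Phi(f).
\end{align*}
Apply the second inequality to $g=Kf$. Since $\langle g,f_1-f_2\rangle=\langle f,g_1-g_2\rangle$, we obtain $\Phi(Kf)\ge\gamma^2\Phi(f)$. So \eqref{means} holds after $r$ steps with $\gamma^{2r}$ on the right side, and we conclude as before.
\end{proof}

Now let $\Lambda>2$. We use the construction of Section \ref{PM1}, replacing each interval of length $t$ and generator $L$ by $\lceil Nt\rceil$ steps of $K=I+L/N$. The number of steps is $O(n)$. The gates are no longer exact, and they are no longer tensor factors. The next lemma deals with both defects.

\begin{lemma}\label{err}
In stage $j$, select $g\ge1$ good seeds used in one round of step $\mathrm{(b)}$, or $g\ge1$ live carriers in step $\mathrm{(c)}$. Let $\Pi$ be the projection onto the characters that miss all these seeds, respectively for which all these carriers misfire. On the inputs described in $\mathrm{(F2)}$, respectively $\mathrm{(F3)}$, the discrete evolution through this round or step followed by $\Pi$ has $W$-norm at most $(Cg2^j/n)^{g/2}$.
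\end{lemma}

\begin{proof}
Cauchy's formula for the Taylor coefficients of $\zeta\mapsto e^{\zeta K}$ gives, for $r\ge1$,
\begin{equation}\label{cauchy}
K^r=\int_{-\pi}^{\pi}w_r(\xi)\exp\Big(\frac{re^{\mathrm i\xi}}NL\Big)d\xi,\qquad w_r(\xi)=\frac{r!}{2\pi r^r}\exp\big(re^{\mathrm i\xi}-\mathrm ir\xi\big).
\end{equation}
By Stirling's bound, $|w_r(\xi)|\le\sqrt r\,e^{-r(1-\cos\xi)}$.

Let $\tau_1,\dots,\tau_p>0$ be the lengths of the intervals of the gate in Lemma \ref{gates}, and put $\rho=n2^{-j}\ge1$. The discrete gate uses $r_\nu=\lceil N2^{-j}\tau_\nu\rceil$ steps in interval $\nu$, and $C^{-1}\rho\le r_\nu\le C\rho$. Apply \eqref{cauchy} to each interval. For fixed $\xi=(\xi_1,\dots,\xi_p)$ we obtain a product of exponentials, in which the selected gates are again tensor factors. Their intervals now have the complex lengths $\zeta_\nu=2^jr_\nu e^{\mathrm i\xi_\nu}/N$, and $|\zeta_\nu-\tau_\nu|\le C(|\xi_\nu|+\rho^{-1})$.

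The part of the output of one gate that $\Pi$ retains is an entire function of $(\zeta_1,\dots,\zeta_p)$, depending only on $\Lambda$ and on the input. It vanishes at $(\tau_1,\dots,\tau_p)$ by Lemma \ref{gates}, so its $W$-norm is at most $C(|\xi|+\rho^{-1})$. By Lemma \ref{wiener}, the factor acting on the remaining coordinates has norm at most $\prod_\nu e^{r_\nu(1-\cos\xi_\nu)/2}$. The norm in question is therefore at most
$$\int_{[-\pi,\pi]^p}\big(C(|\xi|+\rho^{-1})\big)^g\prod_{\nu=1}^p\sqrt{r_\nu}\,e^{-r_\nu(1-\cos\xi_\nu)/2}\,d\xi\le\Big(\frac{Cg}\rho\Big)^{g/2}.$$
The last step uses $1-\cos s\ge2s^2/\pi^2$ on $[-\pi,\pi]$ and the usual bound for Gaussian moments.
\end{proof}

\begin{proposition}\label{dupper}
If $\delta$ is small enough, depending only on $\Lambda$, then the discrete schedule achieves $d_\infty\le1/n$.
\end{proposition}

\begin{proof}
Lemma \ref{heavy} still holds, since $1-s\le e^{-s}$. Lemma \ref{count} and the statements in (F1)--(F3) about which characters occur follow from \eqref{act}, so they also still hold.

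Let $R$ be $j$-admissible and light, with $h=h_j(R)$. Fix a set of $48h$ good seeds. A good seed is missed at the end of step (b) exactly when it is missed at the end of its own round. Apply Lemma \ref{err} in each round that uses one of these seeds, and Lemma \ref{wiener} in the other rounds. The characters that miss all $48h$ seeds then have total $W$-norm at most $(Ch2^j/n)^{24h}$. There are at most $2^{dh}$ such sets of seeds. In the same way, for each $R'\in\mathcal R$, we bound the characters in which $48h$ given live carriers misfire. There are at most $2^{3dh}$ choices of these carriers.

By Lemma \ref{count}, the part of the output of stage $j$ that is not $(j+1)$-admissible has $W$-norm at most $(C_1h2^j/n)^{24h}$, where $C_1$ does not depend on $\delta$. Since $h\le\delta8^{-j}n$, we have $2^j\le(n/h)^{1/3}$ and $h/n\le\delta$. Choose $\delta\le C_1^{-6}$. Then
$$\Big(\frac{C_1h2^j}n\Big)^{24h}\le\Big(\frac hn\Big)^{12h}\le\Big(\frac k{4n}\Big)^{3k},$$
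because $s\mapsto(s/n)^s$ decreases on $(0,n/e]$ and $h\ge k/4$.

The induction in Proposition \ref{upper} now gives \eqref{key} with the additional term $J(k/4n)^{3k}$. By \eqref{kernel},
$$d_\infty\le e^{-\sqrt n}+J\sum_{k=1}^n\Big(\frac e{64}\Big)^k\Big(\frac kn\Big)^{2k}\le e^{-\sqrt n}+\frac{\log n}{n^2}\le\frac1n.$$
\end{proof}

\section{Inexact clocks and time-independent conductances}\label{clock}

When the starting point is known, the average of a large group of coordinates tells the time approximately. We first show that an approximate clock is enough. Throughout this section $\Lambda>2$.

\begin{lemma}\label{robust}
There is $T_1=T_1(\Lambda)$ such that for every large $M$ there is a $\Lambda$-schedule $c^M(t,\cdot)$ on $Q_M$, equal to $1$ for $t\notin[0,T_1]$, with the following property. If $\phi$ is measurable and $|\phi(t)-t|\le M^{-1/10}$ on $[0,T_1]$, then the schedule $c^M(\phi(t),\cdot)$ satisfies $d_{\rm TV}(T_1)\le1/M$.
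\end{lemma}

\begin{proof}
Divide $[M]$ into groups of sizes between $\log^2M$ and $3\log^2M$. On each group separately, repeat the schedule of Proposition \ref{upper} $24$ times, and put $T_1=24T$.

Consider one repetition on a group of size $m$. With the exact clock, its total variation error is at most $e^{-\sqrt m}\le1/M$. The rates at times $t$ and $\phi(t)$ can differ only if $t$ is within $M^{-1/10}$ of one of $C\log m$ switching times. Couple the two walks so that they separate only at such times, at rate at most $\Lambda m$. The error with the inexact clock is then at most
$$M^{-1}+Cm(\log m)M^{-1/10}\le\tfrac12M^{-1/12}.$$
So each repetition contracts the total variation distance to the uniform law by a factor $M^{-1/12}$. After $24$ repetitions the distance is at most $M^{-2}$. The groups are independent, and there are at most $M$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{M3}]
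Put $\kappa=30(T_1+1)$, and let $\ell$ be the first integer with $n^{2^{-\ell}}\le(\log n)^\kappa$. Divide $[n]$ into sets $D_0,\dots,D_\ell$ of sizes $n_j$, where $n_j=\lceil n^{2^{-j}}\rceil$ for $j\ge1$. Set $t_j=j(T_1+1)$. For large $n$ we have $2^\ell\le\log n$, and for $j<\ell$,
\begin{equation}\label{sizes}
n_{j+1}\ge n_j^{1/2},\qquad n_j\ge(\log n)^\kappa,\qquad e^{2t_\ell}\le(\log n)^{\kappa/10}\le n_j^{1/10}.
\end{equation}

Let $\mu_j(x)$ be the average of $x$ over $D_j$. Put $s_j(x)=-\log\mu_j(x)$, with $s_j(x)=\infty$ if $\mu_j(x)\le0$. Give the coordinates in $D_\ell$ the rate $1$. For $j<\ell$, give those in $D_j$ the rates
$$c^{n_j}\big(s_{j+1}(x)-t_j,\ x|_{D_j}\big)$$
of Lemma \ref{robust}. These are time-independent $\Lambda$-conductances. The coordinates in $D_{>j}:=D_{j+1}\cup\dots\cup D_\ell$ evolve autonomously. Given their path, the coordinates in $D_j$ follow a $\Lambda$-schedule.

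For $j<\ell$, let $E_j$ be the event that
$$|s_{j+1}(X_t)-t|\le n_j^{-1/10}\qquad\text{for all }t\le t_j+T_1,$$
and let $E_\ell$ be the whole space. The event $E_j$ is determined by the path in $D_{>j}$. On $E_{j+1}$, the rates in $D_{j+1}$ equal $1$ up to time $t_{j+1}-1=t_j+T_1$. Given the path in $D_{>j+1}$, the process $e^t\mu_{j+1}(X_t)$ is then a martingale up to that time, with mean $1$ and variance at most $e^{2t_\ell}/n_{j+1}$. If it stays within $\frac12n_j^{-1/10}$ of $1$, then $E_j$ occurs. By Doob's inequality and \eqref{sizes},
$$\mathbb P_o(E_j^c\cap E_{j+1})\le\frac{4n_j^{1/5}e^{2t_\ell}}{n_{j+1}}\le4n_j^{-1/5}\le4(\log n)^{-6}.$$
Hence $\mathbb P_o(E_j^c)\le4\ell(\log n)^{-6}$ for every $j$.

Let $t_*=(\kappa+1)\log\log n\ge t_\ell$. Condition on the path in $D_{>j}$, and suppose that $E_j$ occurs. By Lemma \ref{robust}, the state in $D_j$ is within $1/n_j$ of uniform at time $t_j+T_1$. It remains so at time $t_*$, since every schedule preserves the uniform law. We can therefore replace the states in $D_0,\dots,D_{\ell-1}$, one after another, by independent uniform states. The coordinates in $D_\ell$ are independent with mean $e^{-t_*}$. Altogether,
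$$\big\|\mathbb P_o(X_{t_*}\in\cdot)-\pi\big\|_{\rm TV}\le\sum_{j<\ell}\Big(\frac1{n_j}+\mathbb P_o(E_j^c)\Big)+n_\ell e^{-t_*}\to0.$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{M4}]
Let $V$ be the set of vertices that agree with $o$ in at least $n/2+n^{2/3}$ coordinates. Hoeffding's inequality gives $\pi(V)\le e^{-2n^{1/3}}$. The stationary process therefore visits $V$ during a time interval of length $n$ with probability at most $(1+\Lambda n^2)\pi(V)\to0$. By Theorem \ref{M3}, the process from $o$ avoids $V$ during $[t_*,n]$ with probability tending to $1$.

The discrete-time walk in the statement is the jump chain of $X$. With probability tending to $1$, $X$ makes at most $\Lambda nt_*=o(n\log n)$ jumps by time $t_*$, and at least $n^2/4$ jumps by time $n$. So the jump chain avoids $V$ at all steps between $\frac c4n\log n$ and $cn\log n$. This covers both the walk and its lazy version.
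\end{proof}

\begin{appendices}
\section{Unique-neighbour expanders}

The following standard fact is proved by the usual probabilistic argument; see \cite{hlw} for background.

\begin{lemma}\label{exp}
Let $d=1024$. The following holds for every sufficiently small $\delta>0$. For each $m\ge24$, with $q=\lfloor m/24\rfloor$, there is a map $\Gamma:[m]\times[d]\to[q]$ such that, whenever $\mathcal B\subset[m]$ and $|\mathcal B|\le\delta m$, at least $d|\mathcal B|/2$ values are taken exactly once on $\mathcal B\times[d]$.
\end{lemma}

\begin{proof}
Choose the values of $\Gamma$ independently and uniformly. Fix $\mathcal B$ with $|\mathcal B|=h$, and reveal its $dh$ values in order. Each repeats an earlier value with conditional probability at most $dh/q\le48dh/m$. Hence the probability that some non-empty $\mathcal B$ with $|\mathcal B|\le\delta m$ has at least $d|\mathcal B|/4$ repeats is at most
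$$\sum_{1\le h\le\delta m}\Big(\frac{em}h\Big)^h2^{dh}\Big(\frac{48dh}m\Big)^{dh/4}\le\sum_{h\ge1}\Big(e\,2^d(48d)^{d/4}\delta^{d/4-1}\Big)^h.$$
This is less than $1$ for small $\delta$. If there are fewer than $dh/4$ repeats, then at least $dh-2\cdot dh/4=dh/2$ values are taken exactly once.
\end{proof}
\end{appendices}

\begin{thebibliography}{99}
\bibitem{bdx} S. Boyd, P. Diaconis and L. Xiao, Fastest mixing Markov chain on a graph, \emph{SIAM Rev.} 46 (2004), 667--689.
\bibitem{dgm} P. Diaconis, R. L. Graham and J. A. Morrison, Asymptotic analysis of a random walk on a hypercube with many dimensions, \emph{Random Structures Algorithms} 1 (1990), 51--72.
\bibitem{ds} P. Diaconis and L. Saloff-Coste, Logarithmic Sobolev inequalities for finite Markov chains, \emph{Ann. Appl. Probab.} 6 (1996), 695--750.
\bibitem{dp1} J. Ding and Y. Peres, Mixing time for the Ising model: a uniform lower bound for all graphs, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47 (2011), 1020--1028.
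\bibitem{dp2} J. Ding and Y. Peres, Sensitivity of mixing times, \emph{Electron. Commun. Probab.} 18 (2013); arXiv:1304.0244.
\bibitem{ekz} A. Eden, V. Kalantarov and S. Zelik, Counterexamples to regularity of Ma\~n\'e projections in the theory of attractors, \emph{Russian Math. Surveys} 68 (2013), 199--226.
\bibitem{hs} T. P. Hayes and A. Sinclair, A general lower bound for mixing of single-site dynamics on graphs, \emph{Ann. Appl. Probab.} 17 (2007), 931--952.
\bibitem{hk} J. Hermon and G. Kozma, Sensitivity of mixing times of Cayley graphs, \emph{Canad. J. Math.} 76 (2024).
\bibitem{hlw} S. Hoory, N. Linial and A. Wigderson, Expander graphs and their applications, \emph{Bull. Amer. Math. Soc.} 43 (2006), 439--561.
\bibitem{mi} K. Miller, Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients, \emph{Arch. Ration. Mech. Anal.} 54 (1974), 105--117.
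\bibitem{oz} S. Olesker-Taylor and L. Zanetti, Geometric bounds on the fastest mixing Markov chain, \emph{Probab. Theory Related Fields} 188 (2024).
\bibitem{sz} L. Saloff-Coste and J. Z\'u\~niga, Merging for inhomogeneous finite Markov chains, part II: Nash and log-Sobolev inequalities, \emph{Ann. Probab.} 39 (2011), 1161--1203.
\bibitem{sp} D. A. Spielman, Linear-time encodable and decodable error-correcting codes, \emph{IEEE Trans. Inform. Theory} 42 (1996), 1723--1731.
\bibitem{ze} S. Zelik, Inertial manifolds and finite-dimensional reduction for dissipative PDEs, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 144 (2014), 1245--1327.
\end{thebibliography}

\end{document}
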